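\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand\R{\mathbb R}
\renewcommand\P{\mathbf P}
\newcommand\E{\mathbf E}
\newcommand\Var{\mathbf{Var}}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\corr}{corr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Real roots of random polynomials with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\sum_{i=0}^n c_i\xi_ix^i$ with iid $\xi_i$ and no assumption on the weights $c_i$. The results are expressed through one number $K$ computed from the weights. For every centered law of finite variance, the probability of being positive on $(0,\infty)$ is $e^{-\Theta(K)}$. Under a $2+\eps$ moment and a Lindeberg condition, its logarithm is asymptotically the same as for Gaussian coefficients. We also prove that the number of real roots is asymptotically normal once its variance exceeds a power of $\log n$, for laws that may be discrete, asymmetric, or without a mean. A logarithmic threshold is unavoidable. Finally, we give lower bounds for the variance which need no symmetry and lead to unconditional central limit theorems.
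\end{abstract}

\maketitle
\tableofcontents

\section{A motivation: Real roots for general weights}

Let $\xi_0,\dots,\xi_n$ be independent copies of a real random variable $\xi$, let $c_0,\dots,c_n$ be real numbers (the \emph{weights}), and put
$$P(x)=\sum_{i=0}^n c_i\xi_ix^i .$$
The study of the real roots of $P$ began with the case $c_i=1$, where Kac \cite{Kac} found $(\frac2\pi+o(1))\log n$ of them on average. Tao and Vu \cite{TV} proved local universality for this model and for the Weyl ($c_i^2=1/i!$) and elliptic ($c_i^2=\binom ni$) models. Do, Nguyen and Vu \cite{DNV} asked what happens for general weights, and determined the order of the mean whenever $|c_i|\asymp i^\rho$ with $\rho>-1/2$. Two finer questions have since received much attention.

The first is the probability that there is no root. Dembo, Poonen, Shao and Zeitouni \cite{DPSZ} showed that for $c_i=1$ and even $n$ it is $n^{-b+o(1)}$, with the same $b$ for all centered laws having all moments. Regularly varying weights were treated by Dembo and Mukherjee \cite{DM} in the Gaussian case and by Ghosal and Mukherjee \cite{GM} for general laws. For the Gaussian Weyl and elliptic models, see \cite{SM,CP}.

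The second is the size and shape of the fluctuations. Maslova \cite{Mas} proved a central limit theorem for $c_i=1$. For $|c_i|\asymp i^\rho$ it follows from the work of O.~Nguyen and Vu \cite{NV} and the variance estimates in \cite{DN,Ng}. The Gaussian elliptic and Weyl models were settled by Dalmao \cite{Dal} and by Do and Vu \cite{DV}, and a rate for the latter was found by Wang, Lu and Liu \cite{WLL}. Weyl polynomials with general coefficients were treated recently in \cite{ANW,AN}. Michelen and O'Rourke \cite{MO} proved a central limit theorem for a model in which the roots follow the sign changes of a few dominant coefficients.

Each of these results prescribes the shape of the weights. Without such a restriction much less is known. The Gaussian mean has an integral formula \cite{EK}. S\"oze \cite{Soz} bounded the number of real roots, under a flip-invariance assumption, by $\log^3n$ times the number of vertices of the Newton--Hadamard polygon. Kiro and Nishry \cite{KN} estimated the variance of the number of \emph{complex} zeros of general Gaussian Taylor series. The purpose of this paper is to address both questions for arbitrary weights and general laws.

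\subsection{The decorrelation number}
Throughout, $n\ge16$ and at least two weights are nonzero. Set
$$V(x)=\sum_i c_i^2x^{2i},\qquad \corr(x,y)=\frac{\sum_i c_i^2(xy)^i}{\sqrt{V(x)V(y)}},\qquad \lambda(x)=\max_i\frac{|c_ix^i|}{\sqrt{V(x)}} .$$

\begin{definition}
For $E\subset(0,\infty)$, let $K(E)$ be the largest length of a sequence $x_1<x_2<\cdots$ in $E$ with $\corr(x_j,x_{j+1})\le1/2$ for all $j$. The \emph{decorrelation number} of the weights is $K=K((0,\infty))$.
\end{definition}

For example, $K\asymp\log n$ for the weights of \cite{DNV}, $K\asymp\sqrt n$ for the Weyl and elliptic weights, and $K\asymp n$ for $c_i=2^{-i^2}$.

We use two conditions on the law, separately or together.

\medskip
\noindent{\bf Condition 1.} $\xi$ is not constant, and $\E|\xi|^\eps+\E|\xi|^{-\eps}<\infty$ for some $\eps>0$.

\smallskip
\noindent{\bf Condition 2.} $\E\xi=0$ and $\E\xi^2=1$.

\medskip
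Unless indicated otherwise, the positive constants $C,c$ depend only on the law of $\xi$. They never depend on $n$ or on the weights.

\subsection{New results on the absence of roots}
Let
$$\Pi_\xi=\P\big(P(x)>0\text{ for all }x>0\big).$$
The probability that $P$ does not vanish on $(0,\infty)$ is $\Pi_\xi+\Pi_{-\xi}$.

\begin{theorem}\label{t.pos}
Assume Condition 2. For arbitrary weights,
\begin{equation}\label{e.order}
cK\le-\log\Pi_\xi\le CK .
\end{equation}
Suppose also that $\E|\xi|^{2+\eps}<\infty$ for some $\eps>0$. Then for every $\delta>0$ there are $\lambda_0,C_\delta>0$, depending only on $\delta$ and the law of $\xi$, such that
\begin{equation}\label{e.univ}
|\log\Pi_\xi-\log\Pi_{\rm Gauss}|\le\delta K+C_\delta\,K(\{x>0:\lambda(x)>\lambda_0\}).
\end{equation}
\end{theorem}

Thus $\log\Pi_\xi\sim\log\Pi_{\rm Gauss}$ along any sequence of weights with $K(\{\lambda>\lambda_0\})=o(K)$ for each fixed $\lambda_0>0$. This Lindeberg condition holds for the Weyl and elliptic weights and for all the weights of \cite{DNV}. Some such condition is needed: for a two-point law and sufficiently lacunary positive weights, $\Pi_\xi=\P(\xi>0)^{n+1}$.

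\subsection{New results on fluctuations}
Let $N(E)$ be the number of nonzero roots of $P$ in $E\subset\R$, with multiplicity, and let $N_+=N((0,\infty))$. If $X$ has positive variance, let $\Delta(X)$ be the Kolmogorov distance between $(X-\E X)/\sqrt{\Var X}$ and a standard Gaussian.

For general weights, even the order of $\E N_+$ depends on the law (Section \ref{s.ex}). The shape of the fluctuations is nevertheless universal.

\begin{theorem}\label{t.clt}
Assume Condition 1. For arbitrary weights and any interval $E\subset\R$ with $\sigma^2=\Var N(E)>0$,
$$\Delta(N(E))\le \frac{C\log^5n}{\sigma}.$$
If Condition 2 holds as well, then
\begin{equation}\label{e.sharp}
\Delta(N(E))\le \frac{C\log n\cdot\log^3(K+\log n)}{\sigma}.
\end{equation}
\end{theorem}

This is an analogue of the Costin--Lebowitz theorem for determinantal processes \cite{CL}, where a large variance alone forces normality. An integer-valued variable always has $\Delta\ge c/\sigma$ when $\sigma\ge1$, so the rate is optimal up to logarithms. The factor $\log n$ in \eqref{e.sharp} cannot be lowered: Section \ref{s.ex} gives weights with $K=O(1)$, $\sigma\asymp\log n$ and a two-point limit law. It also shows that the theorem fails if $\xi$ may have an atom at $0$.

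The next result locates the mean and the variance.

\begin{theorem}\label{t.var}
Assume Conditions 1 and 2. For arbitrary weights and any interval $E$,
$$cK-C\le\E N_+\le\E N(\R)\le CK\log n\,(\log\log n)^2,\qquad \Var N(E)\le CK\log^8n .$$
Moreover, the following hold.
\begin{enumerate}
\item[(i)] Suppose that $c_i\ge0$ for all $i$ and that the support of $\xi$ has at least three points. If $K\ge\log^Cn$, then $\Var N_+\ge K/\log^Cn$.
\item[(ii)] For each $\beta>0$ there are $\lambda_0,C>0$, depending only on $\beta$ and the law of $\xi$, with the following property. Let $E_0\subset(0,\infty)$ be an interval on which
$$\lambda(x)\le\lambda_0\quad\text{and}\quad\sum_{i\text{ even}}c_i^2x^{2i}\ge\beta V(x).$$
If $K(E_0)\ge\log^Cn$, then $\Var N(\R)\ge K(E_0)/\log^Cn$.
\end{enumerate}
\end{theorem}

\begin{corollary}
In case (i), $\Delta(N_+)\le K^{-1/2}\log^Cn$. In case (ii), $\Delta(N(\R))\le K(E_0)^{-1/2}\log^Cn$.
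\end{corollary}

Part (ii) asks nothing of the weights beyond what they do on one interval. A hypothesis of this kind is needed for the total count, since sufficiently lacunary weights and Rademacher coefficients give $N(\R)=n$ surely.

\begin{remark}
Three things are not proved here. Theorem \ref{t.pos} concerns a half-line, whereas \cite{DPSZ,DM,GM} treat the whole line for their weights. Theorem \ref{t.clt} says nothing when $\sigma^2\asymp\log n$, so it does not contain \cite{Mas,NV}. Two-point laws are allowed in every statement except Theorem \ref{t.var}(i) and the corresponding part of the corollary.
\end{remark}

\subsection{Outline of the paper}
Section \ref{s.ideas} explains the method and Section \ref{s.win} sets up the geometry. Theorem \ref{t.pos} is proved in Section \ref{s.pos}. Sections \ref{s.count} and \ref{s.stab} contain the local estimates used for Theorem \ref{t.clt} in Section \ref{s.clt} and for Theorem \ref{t.var} in Section \ref{s.var}. The examples are in Section \ref{s.ex}.

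\section{Sketch of the proofs and the main ideas}\label{s.ideas}

The function $\frac12\log V(e^t)$ is convex whatever the weights are. We cut the line into about $K$ \emph{windows} on which it stays within $1$ of its chord. The slopes of the chords cut the exponents into \emph{blocks}, and a block at distance $r$ from a window contributes only $O(e^{-r})$ there. This is a smoothed Newton--Hadamard polygon, related to the constructions in \cite{Soz,KN}.

For Theorem \ref{t.pos} we couple each block with a Gaussian block; a Gaussian coupling is also the basis of \cite{DPSZ}. The danger is that one large block, of size $u$, makes the polynomial positive on many windows. We show that a Gaussian polynomial achieves nearly the same effect with probability $cu^{-2}$. This is why $2+\eps$ moments suffice.

For Theorem \ref{t.clt} we approximate the number of roots by a sum with finite range of dependence, as in \cite{Mas,NV,WLL}. The difficulty is that a discrete polynomial with irregular weights may be very close to having a multiple root, and then an exponentially small term changes the count. Level repulsion, as proved in \cite{DNV}, is false in this generality. Instead we reveal the blocks in decreasing order of size and follow the clusters of roots. By the Riemann--Hurwitz formula, a cluster of $Z$ roots holds $Z-1$ critical points. The two possible outcomes of the next block have to share these points, so the expected number that survive is halved at each step.

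For Theorem \ref{t.var} we force the polynomial to be positive on $O(\log\log n)$ consecutive windows, while leaving a little randomness in each block. Changing the central blocks then creates new roots, and the remaining randomness shields all the other roots from the change.

\section{Windows and blocks}\label{s.win}

Absorbing signs into the variables, we assume from now on that $c_i\ge0$ and that each $\xi_i$ has the law of $\xi$ or of $-\xi$. This setting is preserved by $x\mapsto-x$. Let $S=\{i:c_i>0\}$. For $A\subset S$ put
$$f_A(z)=\sum_{i\in A}c_i\xi_ie^{iz},\qquad v_A(t)=\Big(\sum_{i\in A}c_i^2e^{2it}\Big)^{1/2},$$
where $i$ always denotes an index. Write $f=f_S$, $v=v_S$ and $\phi=\log v$. The function $\phi$ is strictly convex, its derivative increases from $\min S$ to $\max S$, and
\begin{equation}\label{e.corr}
-\log\corr(e^s,e^t)=\phi(s)+\phi(t)-2\phi\big(\tfrac{s+t}2\big).
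\end{equation}
This quantity increases when $[s,t]$ is enlarged.

The \emph{chord} of a bounded interval is the affine function $\ell$ that agrees with $\phi$ at both ends. For a left (right) half-line it is the affine function of slope $\min S$ ($\max S$) that agrees with $\phi$ at the finite end. The \emph{defect} of the interval is the supremum of $\ell-\phi$ over it. Outside the interval, $\ell\le\phi$.

Choose $t_1$ so that $(-\infty,t_1]$ has defect $1$. Given $t_j$, stop if $[t_j,\infty)$ has defect at most $1$. Otherwise choose $t_{j+1}$ so that $[t_j,t_{j+1}]$ has defect $1$. We show below that this stops at some $t_k$. Put $t_0=-\infty$ and $t_{k+1}=\infty$. The \emph{windows} are $W_j=[t_j,t_{j+1}]$ for $0\le j\le k$. Their chords $\ell_j$ have slopes $s_0<\dots<s_k$. The \emph{blocks} are
$$I_l=S\cap[s_{l-1},s_l)\qquad(1\le l\le k),$$
with $s_k$ added to $I_k$. Finally, put
$$w_l(t)=\exp\max\{\ell_{l-1}(t),\ell_l(t)\},\qquad a_i=c_ie^{it_l}/v(t_l)\quad(i\in I_l).$$

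\begin{lemma}\label{l.geo}
The construction stops with $k\le n+3$, and the following hold.
\begin{enumerate}
\item[(a)] If $E$ contains exactly $k'$ of the points $e^{t_l}$, then $k'\le K(E)$. If $E$ is an interval, then also $K(E)\le4(k'+1)$. In particular, $k\le K\le8k$.
\item[(b)] $\sum_{i\in I_l}a_i^2\le1$ for all $l$, and $\sum_{i\in I_l}a_i^2\ge1/2$ for $2\le l\le k-1$.
\item[(c)] For $1\le j\le k-1$ we have $|W_j|\ge4/n$. Also $\ell_j\ge\ell_{j-1}+1$ on $[t_{j+1},\infty)$, and $\ell_j\ge\ell_{j+1}+1$ on $(-\infty,t_j]$.
\item[(d)] $v_{I_l}\le w_l\le e^{3-|l-j|}v$ on $W_j$. In particular, $\sum_lw_l\le Cv$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bounded window $W_j$ contains a point $u$ with $\phi(u)=\ell_j(u)-1$. The function $v_{\{i\le s_j\}}e^{-\ell_j}$ is nonincreasing, so it is at most $e^{-1}$ at $t_{j+1}$. Similarly $v_{\{i\ge s_j\}}e^{-\ell_j}\le e^{-1}$ at $t_j$. Hence, if $W_{l-1}$ and $W_l$ are bounded, the indices in $(s_{l-1},s_l)$ carry a fraction at least $1-2e^{-2}>1/2$ of $v(t_l)^2$. This gives (b) and the bound on $k$.

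At the same point $u$ we have $\ell_{j\pm1}(u)\le\phi(u)=\ell_j(u)-1$, and the differences of the chords are monotone. Since $0\le\phi'\le n$, an interval of length $L$ has defect at most $nL/4$. This proves (c).

For $i\in I_l$ we have $v(t_l)e^{i(t-t_l)}\le w_l(t)$, so $v_{I_l}\le w_l$. Summing the inequalities in (c) gives $w_l\le e^{\ell_j+2-|l-j|}$ on $W_j$, and (d) follows.

For (a), note that $\psi=\ell_j-\phi$ is concave on $W_j$, with values in $[0,1]$. On a bounded window it is at least $1/2$ at the midpoint. By \eqref{e.corr}, distinct points $e^{t_l}$ have correlation at most $e^{-1}$, so $k'\le K(E)$. Conversely, if $s,t\in W_j$ and $\corr(e^s,e^t)\le1/2$, then $\psi$ has variation at least $\log2$ on $[s,t]$. Its total variation on a window is at most $2$. Thus $K(E)-1\le k'+2(k'+1)/\log2$ when $E$ is an interval.
\end{proof}

The properties of windows and blocks that we use are symmetric under $t\mapsto-t$, $i\mapsto n-i$. This exchanges $W_j$ with $W_{k-j}$ and $I_l$ with $I_{k+1-l}$. We call it \emph{reflection}.

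We also need a small ball estimate. The use of the Brascamp--Lieb inequality for this purpose is taken from Rudelson and Vershynin \cite{RV}.

\begin{lemma}\label{l.ball}
Suppose that $\xi$ is not constant. If $u_1,\dots,u_q\in\R^{n+1}$ are orthonormal and $X_a=\sum_iu_a(i)\xi_i$, then $\E\exp(-\frac12\sum_aX_a^2)\le e^{-cq}$. In particular $\P(|X_1|\ge c)\ge c$. Under Condition 2, both $\P(X_1>c)$ and $\P(X_1<-c)$ are at least $c$.
\end{lemma}

\begin{proof}
The characteristic function of $\xi$ has modulus at most $F(s)$, where $F(s)=e^{-cs^2}$ for $|s|\le c$ and $F(s)=1$ otherwise. Write the nonzero vectors $(u_a(i))_{a\le q}$ as $\alpha_i\theta_i$, with $0<\alpha_i\le1$ and $|\theta_i|=1$. Then $\sum\alpha_i^2\theta_i\theta_i^T$ is the identity, $\sum\alpha_i^2=q$, and $F(\alpha_is)\le F(s)^{\alpha_i^2}$. Let $g$ be a standard Gaussian vector in $\R^q$. Writing $e^{-|X|^2/2}$ as the characteristic function of $g$ and using the geometric Brascamp--Lieb inequality \cite{Ball}, we get
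$$\E e^{-\frac12\sum X_a^2}\le\E\prod_iF(\langle\theta_i,g\rangle)^{\alpha_i^2}\le\prod_i\big(\E F(g_1)\big)^{\alpha_i^2}=e^{-cq}.$$
The second claim follows from Markov's inequality. For the last, the positive and negative parts of $X_1$ have mean $\frac12\E|X_1|\ge c$ and second moment at most $1$, so the Paley--Zygmund inequality applies.
\end{proof}

\section{Proof of Theorem \ref{t.pos}}\label{s.pos}

In this section we assume Condition 2. For $H\subset I_l$ let
$$R(H)=\max_{s}\Big|\sum_{i\in H,\ i\le s}a_i\xi_i\Big|,\qquad R_l=R(I_l).$$
Doob's inequality gives $\E R(H)^2\le4\sum_Ha_i^2$. We have $f_H(t)=\sum_Ha_i\xi_ib_i$, where $b_i=v(t_l)e^{i(t-t_l)}$ is monotone in $i$ and lies in $[0,w_l(t)]$. Summation by parts therefore gives
\begin{equation}\label{e.abel}
|f_H(t)|\le2R(H)w_l(t)\qquad(t\in\R).
\end{equation}

\subsection{The lower bound for $\Pi_\xi$}

\begin{lemma}\label{l.posblock}
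Let $0<\gamma<1$ and $H\subset I_l$. There is an event $\mathcal E(H)$, determined by $(\xi_i)_{i\in H}$ and of probability at least $c^{1/\gamma^2}$, on which $R(H)\le C/\gamma$ and
\begin{equation}\label{e.pos1}
f_H\ge cv_H-C\gamma w_l\quad\text{on }\R.
\end{equation}
If $a_i\le\gamma$ for all $i\in H$, then on this event we also have
\begin{equation}\label{e.pos2}
f_H\ge\frac{c\,v_H^2}{\gamma w_l}-C\gamma w_l\quad\text{on }\R.
\end{equation}
\end{lemma}

\begin{proof}
Split $H$ greedily into $O(\gamma^{-2})$ runs $G$ of consecutive elements, so that each run is a singleton or has $\alpha_G:=(\sum_Ga_i^2)^{1/2}\le\gamma$. Let $\mathcal E(H)$ be the event that every run satisfies
$$\sum_{i\in G}a_i\xi_i\ge c\alpha_G,\qquad R(G)\le C\alpha_G.$$
By Lemma \ref{l.ball} and Doob's inequality, each run does so with probability at least $c$, independently of the others. On this event $R(H)\le C\sum\alpha_G\le C/\gamma$.

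Fix $t$, and let $\omega_G=\max_Gb_i-\min_Gb_i$. Summation by parts gives
$$f_G(t)\ge c\alpha_G\min_Gb_i-C\alpha_G\omega_G\ge cv_G(t)-C\gamma\omega_G,$$
where we used that $\omega_G=0$ for singletons. Since $\sum_G\omega_G\le w_l(t)$, we obtain $f_H\ge c\sum_Gv_G-C\gamma w_l$. Now $\sum v_G\ge v_H$ proves \eqref{e.pos1}. If all $a_i\le\gamma$, then $v_G\le\gamma w_l$, so $\sum v_G\ge v_H^2/(\gamma w_l)$.
\end{proof}

\begin{lemma}\label{l.posrun}
The probability that $f>0$ on $h\ge1$ given consecutive windows is at least $e^{-Ch}$.
\end{lemma}

\begin{proof}
Let $d_l$ be the distance from $l$ to the set of indices of these windows. Impose $\mathcal E(I_l)$ whenever $d_l\le h_0$, where $h_0$ is a large constant. By Lemma \ref{l.geo}(d) and \eqref{e.pos1}, on the given windows these blocks contribute at least $(c-C\gamma)v$. This is at least $cv/2$ for a small constant $\gamma$. By \eqref{e.abel}, the other blocks contribute at most $Cv\sum_{d_l>h_0}R_le^{-d_l}$ in absolute value. With probability at least $1/2$, independently of the imposed events, this is at most $Ce^{-h_0}v$.
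\end{proof}

Taking $h=k+1$ gives $\Pi_\xi\ge e^{-CK}$.

\subsection{The upper bound for $\Pi_\xi$}\label{s.upper}
Let $h$ be a large constant, and let $\mathcal J$ be the set of multiples of $2h+1$ in $[2,k-1]$. For $j\in\mathcal J$ put
$$\zeta_j=\frac1{v(t_j)}\sum_{|l-j|\le h}f_{I_l}(t_j).$$
These variables are independent and have variance in $[1/2,1]$. By Lemma \ref{l.ball}, each of the events $\zeta_j>c_*$ and $\zeta_j<-c_*$ has probability at least $c_*$, for a constant $c_*>0$ not depending on $h$.

Say that $l$ \emph{spoils} $j$ if $|l-j|>h$ and $R_l>e^{|l-j|/2}$. If $j$ is not spoiled, then \eqref{e.abel} gives
$$|f(t_j)/v(t_j)-\zeta_j|\le Ce^{-h/2}<c_*.$$
Let $n_l$ be the number of $j\in\mathcal J$ spoiled by $l$. It vanishes unless $R_l>e^{h/2}$, and then $n_l\le1+4(\log R_l)/(2h+1)$, so $e^{2n_l}\le e^2R_l$. Hence $\E e^{2n_l}\le1+Ce^{-h/2}$.

Let $X$ be the number of $j\in\mathcal J$ with $\zeta_j<-c_*$. If $f>0$ everywhere, then $X\le\sum n_l$. By the Cauchy--Schwarz inequality,
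$$\Pi_\xi\le\E e^{\sum n_l-X}\le\big(\E e^{-2X}\big)^{1/2}\prod_l\big(\E e^{2n_l}\big)^{1/2}\le\exp\big(-c|\mathcal J|+Cke^{-h/2}\big).$$
For large $h$ this is at most $Ce^{-cK}$. Since also $\Pi_\xi\le\P(f(0)>0)\le1-c$, we have proved \eqref{e.order}.

We record a by-product. A given $j$ is spoiled with probability at most $Ce^{-h}$. So $f$ has opposite signs at the points $t_j$ of two consecutive elements of $\mathcal J$ with probability at least $c_*^2/2$. Therefore
\begin{equation}\label{e.meanlow}
\E N_+\ge cK-C.
\end{equation}

\subsection{Universality}
Assume now that $\E|\xi|^{2+\eps}<\infty$, and fix a small $\delta>0$. For a coefficient sequence $\eta$, write $f^\eta$ and $R_l(\eta)$ for the corresponding objects, and put $\Pi_\eta(a)=\P(f^\eta>av\text{ on }\R)$. Let $g$ be the standard Gaussian sequence.

Events of the form $\{f^\eta>av\text{ on }Z\}$ are increasing in $\eta$. By Harris's inequality \cite{Har}, the probability of an intersection of such events is at least the product of their probabilities. For $u\ge1$ define the \emph{zone}
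$$Z(l,u)=\{t:v(t)\le u\,w_l(t)\}.$$

\begin{lemma}\label{l.repair}
We have $\P(f^\xi>0\text{ on }Z(l,u))\ge cu^{-C}$ and $\P(f^g>-\delta v\text{ on }Z(l,u))\ge c_\delta u^{-2}$.
\end{lemma}

\begin{proof}
The zone meets only windows with $|j-l|\le3+\log u$, so the first bound follows from Lemma \ref{l.posrun}.

For the second, by reflection and Harris's inequality it is enough to prove the bound $c_\delta/u$ on $Z(l,u)\cap[t_l,\infty)$. There $w_l=e^{\ell_l}$, and by convexity this set is an interval. Its right end $b$ is finite unless no index exceeds $s_l$, in which case the second sum below is absent. On this interval,
$$e^{-\ell_l(t)}f^g(t)=\sum_{i\le s_l}\alpha_ig_ie^{-(s_l-i)(t-t_l)}+\sum_{i>s_l}\alpha_i'g_ie^{-(i-s_l)(b-t)},$$
with constants satisfying $\sum\alpha_i^2\le1$ and $\sum\alpha_i'^2\le u^2$. By summation by parts, each sum is a convex combination of $0$ and the partial sums of $\alpha_ig_i$ (respectively $\alpha'_ig_i$), started at $s_l$. These partial sums are values of two independent Brownian motions, run up to times $1$ and $u^2$. Both stay above $-\delta/6$ with probability at least $c\delta^2/u$. Since $e^{\ell_l}\le ev$, the claim follows.
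\end{proof}

Let $k'$ be the number of $l$ with $\lambda(e^{t_l})>\lambda_0$. We claim that, if $\lambda_0$ is small in terms of $\delta$,
\begin{equation}\label{e.transfer}
\Pi_\xi(0)\le e^{\delta k+C_\delta k'}\Pi_g(-\delta),\qquad\Pi_g(\delta)\le e^{\delta k+C_\delta k'}\Pi_\xi(0).
\end{equation}

Sakhanenko's theorem \cite{Sak} states that independent centered variables $X_i$ can be coupled with independent centered Gaussians $Y_i$ of the same variances so that $\E\max_s|\sum_{i\le s}(X_i-Y_i)|^p\le C_p\sum\E|X_i|^p$, for any given $p>2$. We apply it independently in each block and obtain
\begin{equation}\label{e.sak}
\E R_l(\xi-g)^{2+\eps}\le C\lambda(e^{t_l})^\eps .
\end{equation}
Put $\delta_1=\delta/C$ with $C$ large, and call $l$ \emph{matched} if $R_l(\xi-g)\le\delta_1$.

We prove both parts of \eqref{e.transfer} together. Let $(\eta,\eta',a)$ be $(\xi,g,0)$ or $(g,\xi,\delta)$. Let $\kappa$ be the exponent that Lemma \ref{l.repair} gives for $\eta'$, so $\kappa=2$ in the first case and $\kappa=C$ in the second. Let $\theta=\eps/4$, and let $U_l$ be the least power of $2$ that is at least $3+R_l(\eta)$.

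Fix a set $L$ of blocks and powers of two $u_l\ge3$ for $l\in L$. Let $Z$ be the union of the zones $Z(l,(u_l/\delta_1)^{1+\theta})$ over $l\in L$. Outside $Z$, Lemma \ref{l.geo}(d) gives
\begin{equation}\label{e.offzone}
\sum_{l\in L}u_lw_l\le\delta_1v\sum_l(w_l/v)^{\theta/(1+\theta)}\le C\delta_1v.
\end{equation}
Suppose that $f^\eta>av$ on $\R$, that $L$ is the set of unmatched blocks, and that $U_l=u_l$ on $L$. By \eqref{e.abel} and \eqref{e.offzone}, the event
$$\mathcal A=\Big\{\sum_{l\notin L}f^{\eta'}_{I_l}>(a-\delta/2)v\text{ outside }Z\Big\}$$
occurs. It is independent of the blocks in $L$.

Next we bound $\P(\mathcal A)$. If $\mathcal A$ occurs and $R_l(\eta')\le3$ for all $l\in L$, then $f^{\eta'}>(a-\delta)v$ outside $Z$, again by \eqref{e.offzone}. Each condition $R_l(\eta')\le3$ has probability at least $1/2$. Harris's inequality and Lemma \ref{l.repair} now give
$$\Pi_{\eta'}(a-\delta)\ge\P(\mathcal A)\prod_{l\in L}c_\delta u_l^{-\kappa(1+\theta)}.$$
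Summing over $L$ and $(u_l)$, we conclude that
$$\Pi_\eta(a)\le\Pi_{\eta'}(a-\delta)\prod_{l=1}^k\Big(1+C_\delta\E\big[U_l^{\kappa(1+\theta)}\mathbf 1_{l\text{ unmatched}}\big]\Big).$$
In the first case $\kappa(1+\theta)=2+\eps/2$, and $\E U_l^{2+\eps}\le C$ by the inequalities of Doob and Rosenthal. In the second case all moments of $U_l$ are bounded. So each factor is bounded in terms of $\delta$. By H\"older's inequality and \eqref{e.sak}, it is at most $e^\delta$ when $\lambda(e^{t_l})\le\lambda_0$ and $\lambda_0$ is small. This proves \eqref{e.transfer}.

It remains to compare the Gaussian levels $\pm\delta$, which we do by a standard shift argument. Let
$$h_i=2e^2\delta\max_l\frac{c_ie^{it_l}}{v(t_l)},\qquad\text{so that}\quad|h|^2\le C\delta^2k.$$
If $t_l$ is an end of the window containing $t$, then $\corr(e^t,e^{t_l})\ge e^{-2}$ by \eqref{e.corr}. Hence $f^h\ge2\delta v$. Shifting $g$ by $h$ and applying H\"older's inequality to the density of the shift gives
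$$\Pi_g(-\delta)\le\Pi_g(\delta)^{1/(1+\delta)}e^{|h|^2/(2\delta)}.$$
Since $\Pi_g(-\delta)\ge e^{-Ck}$, it follows that $\Pi_g(-\delta)\le e^{C\delta k}\Pi_g(\delta)$. With \eqref{e.transfer} and Lemma \ref{l.geo}(a), this proves \eqref{e.univ} after renaming $\delta$. \qed

\section{Counting the roots in one window}\label{s.count}

Assume Condition 1. Let $1\le m\le n^2$ be a parameter. When Condition 2 is not assumed, we also require $m\ge\log n$. We write $D(z,\rho)$ for a disc in the complex plane.

\begin{lemma}\label{l.large}
There is a constant $C_0\ge1$ such that $\P(|\xi|<e^{-C_0m})\le e^{-m}$ and the following holds. If $F_0,\dots,F_n$ are analytic and $\sum|F_i|^2\le1$ on $D(y,2\rho)$, then $M=\sup_{D(y,\rho)}|\sum\xi_iF_i|$ satisfies $\P(M>e^{C_0m})\le e^{-m}$. Under Condition 2, $\E M^2\le4$.
\end{lemma}

\begin{proof}
The first claim is Markov's inequality for $|\xi|^{-\eps}$. By subharmonicity, $M^2\le(\pi\rho^2)^{-1}\int_{D(y,2\rho)}|\sum\xi_iF_i|^2$, which settles the case of Condition 2. Otherwise use $M\le\sqrt{n+1}\max|\xi_i|$, Markov's inequality for $|\xi|^\eps$, and $m\ge\log n$.
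\end{proof}

With constant probability, $f$ may be extremely small near a given point. The next lemma shows that a suitable derivative is not. Let $\partial=d/dz$. For $A\subset S$ and a real polynomial $p$, put $Q_t(p)=\sum_{i\in A}c_i^2p(i)^2e^{2it}$.

\begin{lemma}\label{l.deriv}
Let $\emptyset\ne A\subset S$ and $y\in\R$. There are an integer $q=O(m)$, not depending on $A$ or $y$, and a deterministic family of at most $q$ monic polynomials $p$ with the following properties. Each has degree less than $q$, has all its roots in $[0,n]$, and satisfies $Q_y(p)\ge n^{-Cm}v_A(y)^2$. With probability at least $1-2e^{-m}$, one of them satisfies
$$|p(\partial)f_A(y)|\ge e^{-Cm}Q_y(p)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $\mu(i)=c_i^2e^{2iy}/v_A(y)^2$, a probability measure on $A$. Take $q=\lceil m/c\rceil$, with $c$ from Lemma \ref{l.ball}. Call $i$ \emph{heavy} if $\mu(i)\ge\eta:=(n+1)^{-2q-2}e^{-6C_0m}$.

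Suppose that there are at least $q$ heavy indices. Take the first $q$ monic orthogonal polynomials of $\mu$; their roots lie in $[0,n]$. For each of them, some heavy index is at distance at least $1/2$ from all its roots, so $\int p^2d\mu\ge4^{-q}\eta$. The forms $p(\partial)f_A(y)/Q_y(p)^{1/2}$ have orthonormal coefficient vectors. By Lemma \ref{l.ball}, the sum of their squares exceeds $1$ with probability at least $1-2e^{-m}$.

Otherwise, let $i_*$ maximize $\mu$, and take the single polynomial $p(x)=\prod(x-i)$, the product being over the heavy $i\ne i_*$. Then $\alpha^2:=\mu(i_*)p(i_*)^2\ge1/(n+1)$, while
$$\sum_{i\ne i_*}\mu(i)p(i)^2\le(n+1)n^{2q}\eta\le e^{-6C_0m}\alpha^2.$$
By Lemma \ref{l.large}, with probability at least $1-2e^{-m}$ the term $i_*$ of $p(\partial)f_A(y)/v_A(y)$ has modulus at least $e^{-C_0m}\alpha$, and the sum of the other terms has modulus at most $e^{-2C_0m}\alpha$.
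\end{proof}

Fix a window $W=W_j$, with chord $\ell$ of slope $s$. Let $C_1$ be a large constant. At each finite end of $W$, take the adjacent segment of $W$ of length $L=\min(C_1m,|W|/2)$. Cut it at the distances $0.95^\nu L$ from that end, $\nu=1,2,\dots$, stopping at the first distance that is at most $1/(10n)$. We call the pieces \emph{cells}, and the rest of $W$ the \emph{core}.

For a cell $J=[y-\rho,y+\rho]$, let $J^*=[y-20\rho,y+20\rho]$. There are $O(\log n)$ cells, and all have $\rho\ge c/n$. A cell containing an end of $W$ has $20\rho\le1/n$. For the other cells, the intervals $J^*$ lie in $W$ and have bounded overlap. In all cases $\phi\le\ell+1$ on $J^*$.

We say that an entire function $F$ is \emph{$d$-tame} at $J$ if
$$\sup_{D(y,10\rho)}|Fe^{-\ell}|\le e^d,\qquad\sup_{D(y,\rho)}|Fe^{-\ell}|\ge e^{-d}.$$

\begin{proposition}\label{p.count}
Let $A\subset S$ satisfy $v_A\ge v/2$ on $W$. Outside an event of probability $Cm\,e^{-m}\log n$, the function $f_A$ has no zero in the core, is $(Cm\log n)$-tame at every cell, and has at most $Cm^2\log n$ zeros in $W$.
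\end{proposition}

\begin{proof}
On $W$ we have $1/(2e)\le v_Ae^{-\ell}\le1$.

\emph{The core.} Let $i_*$ be an integer nearest to $s$, so that $|i-s|\ge1/2$ for $i\ne i_*$. If $t$ is in the core, then $t\pm C_1m\in W$, and hence $c_ie^{it-\ell(t)}\le e^{-|i-s|C_1m}$ for all $i$. For large $C_1$ this forces $i_*\in A$ and $c_{i_*}e^{i_*t-\ell(t)}\ge1/6$. With probability $1-O(e^{-m})$ we have $|\xi_{i_*}|\ge e^{-C_0m}$ and $|\xi_i|\le e^{|i-s|C_1m/2}$ for all $i\ne i_*$. The term $i_*$ then dominates the sum of the others on the whole core.

\emph{A monotone quantity.} Put $\tilde Q_t=e^{-2\ell(t)}Q_t$. Split it as $\tilde Q_t^++\tilde Q_t^-$, according to whether $i\ge s$ or $i<s$. On real polynomials of degree less than $q$, consider the quadratic forms
$$G_t^\pm(p)=\tilde Q_t^\pm(p)+n^{-C_2m}\|p\|^2,$$
where $\|p\|$ is the Euclidean norm of the coefficients. We take $C_2$ so large that $n^{-C_2m}\|p\|^2\le\tilde Q_y(p)$ for every $y\in W$ and every $p$ that Lemma \ref{l.deriv} provides at $y$.

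For $t\in W$, the eigenvalues of $G^\pm_t$ lie between $n^{-Cm}$ and $n^{Cm}$. The form $G_t^+$ increases with $t$, and $G_t^-$ decreases. So
$$\Psi(t)=\log\det G_t^+-\log\det G_t^-$$
is nondecreasing, and its total increase on $W$ is $O(m^2\log n)$. Positive definite forms with $G\le G'$ satisfy $G'\le(\det G'/\det G)\,G$. Therefore $G_t^\pm\le e^{|\Psi(t)-\Psi(y)|}G_y^\pm$ for $t,y\in W$.

It follows that for each cell $J$, and each $p$ provided by Lemma \ref{l.deriv} at its center $y$,
$$\tilde Q_t(p)\le3e^{\Delta_J}\tilde Q_y(p)\qquad(t\in J^*),$$
where $\Delta_J$ is the increase of $\Psi$ on $J^*$. For a cell containing an end of $W$, the same inequality holds directly with $\Delta_J=2$, because $|i-s|\le n$. By bounded overlap, $\sum_J\Delta_J=O(m^2\log n)$.

\emph{The cells.} By Lemmas \ref{l.large} and \ref{l.deriv}, with probability $1-O(me^{-m})$ there is a $p$ such that $F=e^{-\ell}p(\partial)f_A$ satisfies
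$$|F(y)|\ge e^{-Cm}\tilde Q_y(p)^{1/2},\qquad\sup_{D(y,10\rho)}|F|\le e^{Cm+\Delta_J/2}\tilde Q_y(p)^{1/2}.$$
By Jensen's formula, $F$ has $O(m+\Delta_J)$ zeros in $J$. Since $p$ has real roots and $\partial-a=e^{az}\partial e^{-az}$, Rolle's theorem shows that $f_A$ has at most $q$ more. Summing over the cells gives the bound on the number of zeros.

Finally, $F=p(\partial+s)(e^{-\ell}f_A)$ and $|F(y)|\ge n^{-Cm}$. As $\rho\ge c/n$, Cauchy's estimates give $\sup_{D(y,\rho)}|e^{-\ell}f_A|\ge n^{-Cm}$. The upper bound required for tameness follows from Lemma \ref{l.large}.
\end{proof}

\section{Stability of the number of real roots}\label{s.stab}

\subsection{A lemma on random signs}
Write $D_R=D(0,R)$. An analytic function is called \emph{real} if it is real on the real axis. We use the Beurling--Nevanlinna estimate \cite[Section 4.5]{Ran} in the following form. Suppose that $u$ is subharmonic near $\overline{D(z_0,R)}$, that $u\le H$ there with $H\ge0$, and that $u\le0$ on a curve joining $z_0$ to the boundary. Then
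\begin{equation}\label{e.beur}
u(z)\le H\cdot\tfrac4\pi\arctan\sqrt{|z-z_0|/R}\qquad(z\in D(z_0,R)).
\end{equation}

\begin{lemma}\label{l.signs}
Let $F_0,h_1,\dots,h_q$ be real analytic functions on $D_{10}$, with $0<|h_l|\le1$ and $|h_{l+1}|\le|h_l|/100$. Let $\tau_1,\dots,\tau_q$ be independent uniform signs, and put $F=F_0+\sum\tau_lh_l$. Fix $d\ge1$ and an interval $J\subset[-1,1]$. Outside an event of probability $Cd^42^{-q/2}$, the following holds. If
\begin{equation}\label{e.tame}
\sup_{D_{10}}|F|\le1,\qquad\sup_{D_1}|F|\ge e^{-d},
\end{equation}
then $F+u$ and $F$ have the same number of zeros in $J$, for every real analytic $u$ with $|u|\le|h_q|/4$ on $D_{10}$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
We may assume $q\ge4$. Put
$$F_l=F_0+\sum_{a\le l}\tau_ah_a,\qquad U_l=\{z\in D_{10}:|F_l(z)|<|h_l(z)|/2\}.$$
Then $|F-F_l|\le|h_l|/99$ and $U_{l+1}\subset U_l$. Different values of $(\tau_1,\dots,\tau_l)$ give disjoint sets $U_l$. Hence
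\begin{equation}\label{e.point}
\P(z\in U_l)\le2^{-l}\quad\text{for each }z,\qquad\E\operatorname{area}(U_l)\le100\pi\,2^{-l}.
\end{equation}
Let $b=\lceil q/2\rceil$.

\emph{Step 1: long components are rare.} Suppose that \eqref{e.tame} holds, and that the component of $U_b$ through some $z_0\in[-1,1]$ is not contained in $D(z_0,4)$. Then $|F|\le|h_b|$ on a curve from $z_0$ to $\partial D(z_0,4)$. Let $H=-\log|h_b(0)|$. By Harnack's inequality, $H/3\le-\log|h_b|\le3H$ on $D_5$.

Apply \eqref{e.beur} to $\log|F|+H/3$. Since $D_1\subset D(z_0,2)$ and $\frac4\pi\arctan2^{-1/2}<0.8$, we get $\log|F|\le-H/15$ on $D_1$. So $H\le15d$. Now apply \eqref{e.beur} to $\log|F/h_b|$, which is at most $45d$. We get $|F|\le e|h_b|$ on $D(z_0,(30d)^{-2})$, and therefore this disc lies in $U_{b-1}$. By \eqref{e.point}, this happens with probability at most $Cd^42^{-b}$.

\emph{Step 2: clusters split.} Fix $\tau_1,\dots,\tau_b$ such that some continuation satisfies \eqref{e.tame} and all components of $U_b$ meeting $[-1,1]$ lie in $D_5$. Let $\Omega$ be the union of these components.

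For $l\ge b$, let $U$ be a component of $U_l$ inside $\Omega$. By the maximum principle, $U$ is simply connected, and $F_l/h_l$ maps it properly onto $D_{1/2}$. So the number $Z(U)$ of zeros of $F_l$ in $U$ is at least $1$. Define
$$\Phi_l=\sum_U(Z(U)-1),$$
the sum being over these components. By Rouch\'e's theorem and Jensen's formula, applied to the continuation that satisfies \eqref{e.tame}, we have $\Phi_b\le Cd$. We claim that
\begin{equation}\label{e.halve}
\E(\Phi_{l+1}\mid\tau_1,\dots,\tau_l)\le\Phi_l/2.
\end{equation}

Recall that a proper analytic map of degree $Z$ from a simply connected domain onto a disc has exactly $Z-1$ critical points, counted with multiplicity (Riemann--Hurwitz). Fix $U$ as above and put $G=F_l/h_{l+1}$. On $\partial U$ we have $|G|\ge50$. So the components of $U'=\{z\in U:|G|<2\}$ are simply connected and map properly onto $D_2$, with total degree $Z(U)$. Thus $G$ has at most $Z(U)-1$ critical points in $U'$.

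On the other hand,
$$U_{l+1}\cap U=\{z\in U:|G+\tau_{l+1}|<1/2\},$$
and each component $U''$ of this set contains exactly $Z(U'')-1$ critical points of $G$. The two values of $\tau_{l+1}$ give disjoint subsets of $U'$. Summing over $U$ proves \eqref{e.halve}. Consequently $\Phi_q=0$, except with probability $Cd\,2^{b-q}$.

\emph{Step 3: conclusion.} By \eqref{e.point}, we may also assume that the ends of $J$ are not in $U_q$. Let $|u|\le|h_q|/4$. All zeros of $F+u$ lie in $U_q$. A component $U$ of $U_q$ that meets $J$ lies in $\Omega$. Since $\Phi_q=0$, Rouch\'e's theorem shows that it contains exactly one zero of $F+u$. As $U$ is symmetric about the real axis, this zero is real. As $U$ is also simply connected, $U\cap\R$ is an interval, and it lies in $J$. So the number of zeros of $F+u$ in $J$ is the number of components of $U_q$ meeting $J$, which does not depend on $u$.
\end{proof}

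\subsection{Shielding by intermediate blocks}
Let $(\eta_i)_{i\in S}$ be independent real random variables, possibly constant, and let $0<\delta\le1/2$. A set $G\subset I_l$ is a \emph{$\delta$-reservoir} if $\sum_Ga_i^2\ge\delta^2$ and one of the following holds:
\begin{itemize}
\item $G=\{i\}$, and $\eta_i$ has a fixed nonconstant law, up to sign;
\item Condition 2 holds, and each $\eta_i$ with $i\in G$ has the law of $\xi$ or $-\xi$.
\end{itemize}
The constants below may depend on the fixed law, but not on $\delta$.

\begin{proposition}\label{p.shield}
Let $J=[y-\rho,y+\rho]$ be a cell of $W_j$, let $J'\subset J$ be an interval, and let $d\ge1$. Suppose that $j-r\ge2$ and that each block $I_l$ with $j-r\le l\le j-2$ contains a $\delta$-reservoir. Put $F=\sum c_i\eta_ie^{iz}$. Outside an event of probability
$$Cd^4\exp\big(-cr/\log(1/\delta)\big),$$
the following holds. If $F$ is $d$-tame at $J$, then $F+u$ and $F$ have the same number of zeros in $J'$, for every real entire $u$ such that
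$$|u(z)|\le e^{r/4}w_{j-r}(\Re z)\quad\text{on }\mathcal D=D(y,10\rho).$$
\end{proposition}

\begin{proof}
We may assume that $r$ exceeds a large multiple of $\log(1/\delta)$, as otherwise the bound is trivial. Note that $J^*\subset[t_{j-1},\infty)$, by Lemma \ref{l.geo}(c). Let $\kappa$ be a small constant and let $\eta'$ be an independent copy of $\eta$.

Fix $l$ with $j-r\le l\le j-2$. Split the reservoir in $I_l$ according to the value $\nu\ge0$ of $\lfloor(i-s_{l-1})\rho/\kappa\rfloor$. Since $\sum_\nu e^{-\nu\kappa}\le2/\kappa$, some part $G_l$ has $\sum_{G_l}a_i^2\ge\frac12\kappa\delta^2e^{-\nu\kappa}$. For $t\ge t_l+\rho$ it follows that
$$\tfrac12\delta\sqrt\kappa\,e^{\ell_{l-1}(t)}\le v_{G_l}(t)\le e^{\ell_l(t)}.$$
Define
$$h_l(z)=\frac12\sum_{i\in G_l}c_i(\eta_i-\eta_i')e^{iz},$$
and fix $i_l\in G_l$. With probability at least $c$ we have $cv_{G_l}(y)\le|h_l(y)|\le Cv_{G_l}(y)$, with constants independent of $\kappa$. This is clear for a reservoir of the first kind. For the second kind it follows from Lemma \ref{l.ball}, applied to the differences, and Chebyshev's inequality.

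The exponents in $G_l$ differ by at most $\kappa/\rho$. So the function $h_l(z)e^{-i_l(z-y)}-h_l(y)$ vanishes for the first kind. For the second kind, Lemma \ref{l.large} shows that its supremum on $\mathcal D$ has $L^2$ norm $O(\kappa v_{G_l}(y))$. Taking $\kappa$ small, we conclude that with probability at least $c$,
\begin{equation}\label{e.active}
c\delta e^{\ell_{l-1}(\Re z)}\le|h_l(z)|\le Ce^{\ell_l(\Re z)}\quad\text{on }\mathcal D.
\end{equation}
These events are independent for different $l$.

Call $l$ \emph{active} if \eqref{e.active} holds, $j-r/2\le l\le j-2$, and $l$ is a multiple of $\lceil C\log(1/\delta)\rceil$, with $C$ large. By Chernoff's bound there are at least $cr/\log(1/\delta)$ active indices, outside an event of the allowed probability. By Lemma \ref{l.geo}(c), on $\mathcal D$ we have $|h_{l'}|\le|h_l|/100$ for active $l'<l$. For every active $l$ we also have
$$4e^{r/4}w_{j-r}(\Re z)\le|h_l(z)|\le Ce^{\ell_j(\Re z)}\quad\text{on }\mathcal D.$$

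Now take independent uniform signs $\tau_l$, and replace $\eta$ by $\eta'$ on $G_l$ whenever $\tau_l=-1$. This does not change the law of $F$. Conditionally on $\eta,\eta'$ and the inactive signs, the new function has the form $F_0+\sum_{l\text{ active}}\tau_lh_l$. Multiply by $C^{-1}e^{-\ell_j-d}$ and rescale $\mathcal D$ to $D_{10}$. Lemma \ref{l.signs} applies, with $2d+C$ in place of $d$ and the active indices in decreasing order.
\end{proof}

\section{Proof of Theorem \ref{t.clt}}\label{s.clt}

We may assume that $n$ is large, since $\sigma\le n$. Put $T=K+\log n$, and let $100\log T\le m\le n$. Under Condition 2, let $r=\lceil Cm\rceil$. Otherwise we require $m\ge\log n$ and let $r=\lceil Cm\log n\rceil$. In both cases $C$ is a large constant.

\begin{proposition}\label{p.local}
Let $E$ be an interval and $N=N(E)$. There are random variables $Y_0,\dots,Y_k$ with $0\le Y_j\le Cm^2\log n$, where $Y_j$ is a function of the blocks $I_l$ with $j-r\le l\le j+r+1$, such that $\tilde N=\sum Y_j$ satisfies
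$$\P(N\ne\tilde N)\le e^{-m/2},\qquad\|N-\tilde N\|_2\le1.$$
\end{proposition}

\begin{proof}
Let $A_j$ be the union of the blocks in the statement. By Lemma \ref{l.geo}(d), $v_A\ge v/2$ on $W_j$ whenever $A\supset A_j$. Assign each common end of two windows or cells to one of them. Let $Y_j$ be the number of roots $x\in E$ of $\sum_{A_j}c_i\xi_ix^i$ with $\log|x|\in W_j$, truncated at $Cm^2\log n$. We treat the positive roots; the negative ones are handled by $x\mapsto-x$.

We pass from $f$ to $f_{A_j}$ in two steps. First remove $A'=\bigcup_{l<j-r}I_l$, which is nonempty only if $j-r\ge2$. By Proposition \ref{p.count}, we may assume that neither $f$ nor $f-f_{A'}$ vanishes in the core of $W_j$, and that both are $d$-tame at every cell, with $d=Cm\log n$.

On $[t_{j-r},\infty)$ we have $v_{A'}\le e^{\ell_{j-r-1}}\le w_{j-r}$. So by Lemma \ref{l.large}, $u=-f_{A'}$ satisfies the hypothesis of Proposition \ref{p.shield} at a given cell with probability at least $1-e^{-m}$. Under Condition 2, the whole blocks are $\frac12$-reservoirs, by Lemma \ref{l.geo}(b). Otherwise, the index with the largest $a_i$ in a block is a $(2n+2)^{-1/2}$-reservoir. In both cases our choice of $r$ makes the exceptional probability in Proposition \ref{p.shield} at most $e^{-m}$. Thus, with high probability, removing $A'$ does not change the count in $W_j$.

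Next remove the blocks with $l>j+r+1$ from $f-f_{A'}$, by the reflected argument. By Proposition \ref{p.count}, the truncation in $Y_j$ is also unlikely to matter. A union bound over windows and cells gives
$$\P(N\ne\tilde N)\le CT^3me^{-m}\le e^{-m/2}.$$

Finally, apply Proposition \ref{p.count} with all parameters between $m$ and $n$. It shows that the count in each window has $L^4$ norm $O(m^2\log n)$. Hence $\|N-\tilde N\|_4\le CT^2m^2$, and the Cauchy--Schwarz inequality gives $\|N-\tilde N\|_2\le CT^2m^2e^{-m/8}\le1$.
\end{proof}

Take $m=100\log T$ under Condition 2, and $m=200\log n$ otherwise. Let $M=Crm^2\log n$. Up to a constant, $M$ is the numerator in the bound to be proved.

Cut the indices $0,\dots,k$ into consecutive groups of length $r+1$. Let $\mathbf X_q$ be the collection of coefficients in the blocks of the $q$-th group, and let $\mathbf Y_q$ be the sum of the $Y_j$ over that group. The $\mathbf X_q$ are independent, $0\le\mathbf Y_q\le M$, and $\mathbf Y_q$ is a function of $\mathbf X_{q-1},\mathbf X_q,\mathbf X_{q+1}$. Put
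$$Z_q=\E(\tilde N\mid\mathbf X_{\le q})-\E(\tilde N\mid\mathbf X_{<q}).$$
Only $\mathbf Y_{q-1},\mathbf Y_q,\mathbf Y_{q+1}$ contribute to $Z_q$. So $|Z_q|\le3M$, and $Z_q$ is a function of $\mathbf X_{q-2},\mathbf X_{q-1},\mathbf X_q$. The sequence $(Z_q)$ is therefore $2$-dependent. It is also a martingale difference sequence, so $\tilde\sigma^2:=\Var\tilde N=\sum\E Z_q^2$. In particular,
\begin{equation}\label{e.varup}
\sigma\le1+3M\sqrt{k+1}.
\end{equation}

We may assume $\sigma\ge M$, so that $\tilde\sigma\ge\sigma/2$. A sum of centered $2$-dependent variables $Z_q$ with variance $\tilde\sigma^2$ satisfies $\Delta\le C\tilde\sigma^{-3}\sum\E|Z_q|^3$, by \cite[Theorem 2.6]{CS}. Thus $\Delta(\tilde N)\le CM/\tilde\sigma$.

The means of $N$ and $\tilde N$ differ by at most $1$, and so do their standard deviations. Hence $\Delta(N)\le CM/\sigma+e^{-m/2}$. By \eqref{e.varup}, the last term is $O(M/\sigma)$. \qed

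\section{Proof of Theorem \ref{t.var}}\label{s.var}

The lower bound for the mean is \eqref{e.meanlow}. The upper bound follows by integrating the tail bound of Proposition \ref{p.count} over $m\ge3\log\log n$ and summing over the windows. The upper bound for the variance is \eqref{e.varup}.

It remains to prove (i) and (ii). Let $N=N_+$ in case (i) and $N=N(\R)$ in case (ii). We may assume that $n$ is large, since for bounded $n$ the hypothesis on $K$ or $K(E_0)$ fails when $C$ is large. In case (i), replacing $\xi$ by $-\xi$ if necessary, choose $b>0$ such that $\xi$ conditioned to lie in $[b,1/b]$ is not constant.

We choose constants in the following order: $\gamma$ small, $h$ large, $\delta<\gamma$ small, $\lambda_0=\delta/2$, and $C_3$ large. In this section $r=\lceil C_3\log\log n\rceil$. Call $p$ \emph{eligible} if $[p-3r,p+3r]\subset[2,k-1]$ and, in case (ii), $e^{t_l}\in E_0$ for all $|l-p|\le3r$. A block $I_l$ is \emph{central} if $|l-p|\le h$, and is a \emph{buffer} if $h<|l-p|\le2r$. Let $N^{(p)}$ be the value of $N$ after the central blocks are resampled independently.

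\begin{lemma}\label{l.change}
If $p$ is eligible, then $\P(N\ne N^{(p)})\ge\log^{-C}n$.
\end{lemma}

\begin{proof}
\emph{Step 1: conditioning.} In each buffer we select a set $G_l$. If some $i\in I_l$ has $a_i\ge\delta$, which can happen only in case (i), take $G_l=\{i\}$ and condition on $\xi_i\in[b,1/b]$. Otherwise take a set $G_l\subset I_l$ of indices of one parity with $\delta^2\le\sum_{G_l}a_i^2\le2\delta^2$, and leave it unconditioned; we call such a set \emph{free}. In central blocks let $G_l=\emptyset$.

In case (i) put $H_l=I_l\setminus G_l$ and $O_l=\emptyset$. In case (ii) let $H_l$ and $O_l$ be the even and the odd indices in $I_l\setminus G_l$. For every $|l-p|\le2r$, condition on the event $\mathcal E(H_l)$ of Lemma \ref{l.posblock} and on $R(O_l)\le3$. Call the resulting polynomial $P^+$.

Let $P^-$ agree with $P^+$ outside the central blocks. Its central blocks are sampled independently in the same way, except that $\mathcal E(H_l)$ is replaced by the corresponding event for $-\xi$. The pair $(P^+,P^-)$ has density at most $e^{Cr}$ with respect to the pair consisting of $P$ and its resampled version. It is therefore enough to show that $N(P^-)>N(P^+)$ with probability at least $e^{-Cr}$.

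\emph{Step 2: roots near $t_p$.} Let $\mathcal Q$ be the event that $R(G_l)\le\gamma$ for all free sets, and that
$$\sum_{|l-p|>2r}\big(R(I_l\cap2\mathbb Z)+R(I_l\setminus2\mathbb Z)\big)e^{r-|l-p|}\le e^{-r/2}.$$
By Doob's inequality and independence,
\begin{equation}\label{e.quiet}
\P(\mathcal Q)\ge\tfrac12\exp(-64r\delta^2/\gamma^2).
\end{equation}

Suppose that $\mathcal Q$ occurs and $t\in[t_{p-r},t_{p+r}]$. We use \eqref{e.abel} and Lemma \ref{l.geo}(d) throughout. The blocks with $|l-p|>2r$ contribute $o(v(t))$ to $P^\pm(e^t)$ and to $P^\pm(-e^t)$, and they carry a fraction $o(1)$ of $v(t)^2$. A free set has $|f_{G_l}|\le2\gamma w_l$ and $v_{G_l}\le2\delta w_l$. A conditioned singleton has $f_{G_l}\ge bv_{G_l}$.

In case (i), \eqref{e.pos1} therefore gives
$$P^+(e^t)\ge(c-C\gamma-o(1))v(t).$$
In case (ii) we have $\sum_lv_{H_l}^2\ge\beta v^2/2$, and the sets $O_l$ contribute $O(v)$. So \eqref{e.pos2} gives
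$$P^+(\pm e^t)\ge(c\beta/\gamma-C)v(t).$$
For small $\gamma$, both bounds are at least $cv(t)$. Thus $P^+$ has no root counted by $N$ with $\log|x|\in[t_{p-r},t_{p+r}]$.

The same computation with the opposite sign shows that the central blocks of $P^-$ contribute at most $-cv(t_p)$ at $x=e^{t_p}$. The buffers contribute $O(\gamma^{-1}e^{-h}v(t_p))$ there. So $P^-(e^{t_p})<0$ when $h$ is large. At $x=e^{t_{p+r}}$, the two polynomials differ by $O(\gamma^{-1}e^{h-r}v)$, so $P^-$ is positive there. Hence $P^-$ has a root in $(e^{t_p},e^{t_{p+r}})$.

\emph{Step 3: the other roots.} Consider a window $W_j$ with $D=j-p\ge r$. The windows with $j<p-r$ are treated by reflection, and the negative roots in case (ii) by $x\mapsto-x$.

Apply Proposition \ref{p.count} with $m=CD$, where $C$ is large enough to absorb the density $e^{Cr}$. Outside an event of probability $e^{-D}$, neither $P^+(e^z)$ nor $P^-(e^z)$ vanishes in the core, and $P^+(e^z)$ is $O(D\log n)$-tame at every cell.

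Put $r'=D-h-1$, which is at least $D/2$. Fix the coefficients of the central blocks, and those of the buffers outside the sets $G_l$. The remaining coefficients are independent. Each block $I_l$ with $j-r'\le l\le j-2$ contains a $\delta$-reservoir, namely $G_l$ for a buffer and $I_l$ otherwise. So Proposition \ref{p.shield} applies to $P^+(e^z)$, with $r'$ in place of $r$.

The function $u(z)=P^-(e^z)-P^+(e^z)$ involves only the central blocks, whose conditioned laws have bounded density. By Lemma \ref{l.large}, it satisfies the bound required in Proposition \ref{p.shield} at a given cell, except with probability $Ce^{-r'/2}$.

Summing over cells and windows, we find that $P^+$ and $P^-$ have the same number of roots in all these windows, outside an event of probability
$$C\sum_{D\ge r}(D\log n)^5\exp\Big(-\frac{cD}{\log(1/\delta)}\Big)\le\exp\Big(-\frac{cr}{2\log(1/\delta)}\Big).$$
Here $c$ does not depend on $\delta$, and the inequality holds when $C_3$ is large. For small $\delta$ we have $64\delta^2/\gamma^2<c/(4\log(1/\delta))$. The last probability is then less than half of the bound \eqref{e.quiet}. Together with Step 2, this proves the lemma.
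\end{proof}

Apply Proposition \ref{p.local} with $m=200\log n$, and let $r_0=O(\log n)$ be its range of dependence. Let $K_*=K$ in case (i) and $K_*=K(E_0)$ in case (ii). By Lemma \ref{l.geo}(a), there is a set $\mathcal P$ of at least $cK_*/\log n$ eligible indices, any two of which differ by at least $10r_0$.

Each $Y_j$ depends on the central blocks of at most one $p\in\mathcal P$. Conditionally on all other blocks, $\tilde N$ is therefore a sum of independent terms, one for each $p\in\mathcal P$. Let $\tilde N^{(p)}$ be its value after resampling at $p$. By Lemma \ref{l.change},
$$\Var\tilde N\ge\frac12\sum_{p\in\mathcal P}\E\big(\tilde N-\tilde N^{(p)}\big)^2\ge\frac12|\mathcal P|\big(\log^{-C}n-2n^{-100}\big).$$
Since $\|N-\tilde N\|_2\le1$, both (i) and (ii) follow after increasing $C$. \qed

\section{Two examples}\label{s.ex}

\subsection{The factor $\log n$ is necessary}
Let $\xi$ be Rademacher, let $n=10^{3L}$, and put
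$$P(x)=\xi_0+\xi_1x+\sum_{j=2L+1}^{3L}10^{j-3L-1}\xi_{10^j}\,x^{10^j}.$$
Here $\phi(t)=\max(0,nt)+O(1)$. The counting argument in Lemma \ref{l.geo}(a) gives $K=O(1)$.

Suppose that $\xi_0=\xi_1$. Then $P$ has no root in $(0,1]$, because the sum over $j$ is at most $1/9$ in absolute value there. On $[1,\infty)$, the derivative $P''$ is dominated by its top term. So $N_+\le2$.

Suppose that $\xi_0=-\xi_1$. At $x=\exp(-10^{-j})$, the $j$-th term has modulus $\alpha/e$, where $\alpha=10^{j-3L-1}$. The earlier terms of the sum contribute at most $\alpha/9$, the later ones at most $\alpha/1000$, and $1-x\le\alpha/100$. So $P$ has the sign of $\xi_{10^j}$ at this point. Let $\Sigma$ be the number of sign changes in the sequence $(\xi_{10^j})$. With Descartes' rule we get $\Sigma\le N_+\le\Sigma+2$.

Hence $N_+/L$ converges in law to the uniform distribution on $\{0,1/2\}$. Both $\E N_+$ and $\sigma$ have order $\log n$, and $\Delta(N_+)\ge c$. So $\log n$ cannot be replaced by a smaller power of $\log n$, either in \eqref{e.sharp} or in the upper bound for the mean.

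With the same weights and Gaussian coefficients, $\E N_+=O(1)$. Indeed, $N((1,\infty))\le2+N_{P''}((1,\infty))$, and the Edelman--Kostlan formula \cite{EK} gives $O(1)$ for the mean of the last term, since the weights of $P''$ grow geometrically. On $(0,1)$, in the variable $t=\log x<0$, the density of roots is at most $v(t)^{-1}(\sum c_i^2i^2e^{2it})^{1/2}\le\sum_{i\ge1}c_iie^{it}$, whose integral is $\sum_{i\ge1}c_i<2$.

\subsection{An atom at zero cannot be allowed}
Let $\xi$ be uniform on $\{-1,0,1\}$. Take $c_0=1$ and $c_i=9^{-(n+1-i)^2}$ for $i\ge1$.

If $\xi_0\ne0$, then $P$ has no root in $(0,1]$. On $[1,\infty)$ it is constant or strictly monotone, so $N_+\le1$. If $\xi_0=0$, then each nonzero term dominates the others at $x=9^{-2(n+1-i)}$. By Descartes' rule, $N_+$ is then the number of sign changes among the nonzero $\xi_i$, which is close to $n/3$. Thus $\sigma\asymp n$, and the limit law again has two atoms.

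\begin{thebibliography}{99}
\bibitem{AN} A. Aguirre and H. H. Nguyen, Central limit theorem for real zeros of random Weyl polynomials with general coefficients, arXiv:2609.06754.
\bibitem{ANW} A. Aguirre, H. H. Nguyen and J. Wang, Real roots of random Weyl polynomials with general coefficients: expectation and variance, arXiv:2511.07735.
\bibitem{Ball} K. Ball, Volumes of sections of cubes and related problems, Lecture Notes in Math. 1376, Springer, 1989.
\bibitem{CP} V. H. Can and V.-H. Pham, Persistence probability of random Weyl polynomial, J. Stat. Phys. 176 (2019).
\bibitem{CS} L. H. Y. Chen and Q.-M. Shao, Normal approximation under local dependence, Ann. Probab. 32 (2004).
\bibitem{CL} O. Costin and J. Lebowitz, Gaussian fluctuation in random matrices, Phys. Rev. Lett. 75 (1995).
\bibitem{Dal} F. Dalmao, Asymptotic variance and CLT for the number of zeros of Kostlan Shub Smale random polynomials, C. R. Math. 353 (2015).
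\bibitem{DM} A. Dembo and S. Mukherjee, No zero-crossings for random polynomials and the heat equation, Ann. Probab. 43 (2015).
\bibitem{DPSZ} A. Dembo, B. Poonen, Q.-M. Shao and O. Zeitouni, Random polynomials having few or no real zeros, J. Amer. Math. Soc. 15 (2002).
\bibitem{DN} Y. Do and N. D. V. Nguyen, Real roots of random polynomials: asymptotics of the variance, arXiv:2303.05478.
\bibitem{DNV} Y. Do, O. Nguyen and V. Vu, Roots of random polynomials with coefficients of polynomial growth, Ann. Probab. 46 (2018), 2407--2494.
\bibitem{DV} Y. Do and V. Vu, Central limit theorems for the real zeros of Weyl polynomials, Amer. J. Math. 142 (2020).
\bibitem{EK} A. Edelman and E. Kostlan, How many zeros of a random polynomial are real?, Bull. Amer. Math. Soc. 32 (1995).
\bibitem{GM} P. Ghosal and S. Mukherjee, Universality of persistence of random polynomials, preprint, 2024.
\bibitem{Har} T. E. Harris, A lower bound for the critical probability in a certain percolation process, Proc. Cambridge Philos. Soc. 56 (1960).
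\bibitem{Kac} M. Kac, On the average number of real roots of a random algebraic equation, Bull. Amer. Math. Soc. 49 (1943).
\bibitem{KN} A. Kiro and A. Nishry, Fluctuations for zeros of Gaussian Taylor series, arXiv:1911.13051.
\bibitem{Mas} N. B. Maslova, On the distribution of the number of real roots of random polynomials, Theory Probab. Appl. 19 (1974).
\bibitem{MO} M. Michelen and S. O'Rourke, On random polynomials with an intermediate number of real roots, arXiv:2310.16966.
\bibitem{Ng} N. D. V. Nguyen, Logarithmic variance of the number of real zeros of generalized Kac polynomials, arXiv:2611.39912.
\bibitem{NV} O. Nguyen and V. Vu, Random polynomials: central limit theorems for the real roots, Duke Math. J. 170 (2021).
\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem{RV} M. Rudelson and R. Vershynin, Small ball probabilities for linear images of high-dimensional distributions, Int. Math. Res. Not. (2015).
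\bibitem{Sak} A. I. Sakhanenko, Estimates in an invariance principle, Trudy Inst. Mat. (Novosibirsk) 5 (1985).
\bibitem{SM} G. Schehr and S. N. Majumdar, Real roots of random polynomials and zero crossing properties of diffusion equation, J. Stat. Phys. 132 (2008).
\bibitem{Soz} K. S\"oze, Real zeroes of random polynomials, I: Flip-invariance, Tur\'an's lemma, and the Newton--Hadamard polygon, arXiv:1601.04850.
\bibitem{TV} T. Tao and V. Vu, Local universality of zeroes of random polynomials, Int. Math. Res. Not. (2015).
\bibitem{WLL} Y. Wang, D. Lu and S.-H. Liu, Berry--Esseen bounds for the number of real zeros of Gaussian Weyl polynomials, arXiv:2609.12734.
\end{thebibliography}

\end{document}
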